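\documentclass[11pt,twoside,reqno]{amsart}
\usepackage{amsmath,amsfonts,amsthm,amssymb}
\usepackage{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{question}[theorem]{Question}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Ai}{Ai}
\DeclareMathOperator{\Bi}{Bi}
\DeclareMathOperator{\sech}{sech}

\begin{document}
\title{The conformal diameter of solutions to the Liouville equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the diameter of $\R^2$ under the metric $g=e^{2u}\delta$, where $\delta$ is the Euclidean metric, for every solution $u$ to the Liouville equation
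\[
\Delta u+e^{2u}=0\quad\mbox{in $\R^2$.}
\]
Unless $u$ is a standard bubble, the diameter equals $2\pi$ plus an explicit four-point invariant of the set that the metric completion adds to the plane.

It follows that every solution which is unbounded from above has diameter at least $5\pi/3$. This improves the bound $4\pi/3$ of Bergweiler, Eremenko and Langley, and it is optimal. Up to symmetries, equality holds for exactly one solution, which is given by Airy functions.

We also classify the solutions of diameter less than $2\pi$, characterize those of diameter $2\pi$, and find the exact range of diameters for each logarithmic growth rate of $u$.
\end{abstract}
\maketitle

\section{Introduction}

This paper concerns the diameter $\diam_g(\R^2)$ of the surface $(\R^2,g)$, where $g=e^{2u}\delta$, $\delta$ is the Euclidean metric, and $u$ solves
\begin{align}\label{liouville}
\Delta u+e^{2u}=0\quad\mbox{in $\R^2$.}
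\end{align}
We identify $\R^2$ with $\C$, and the Riemann sphere with the unit sphere $S^2$, whose distance function is denoted by $\rho$. Liouville \cite{Liouville} showed that
\begin{align}\label{developing}
u=\ln\frac{2|f'|}{1+|f|^2}
\end{align}
for a locally univalent meromorphic function $f$, the \emph{developing function} of $u$. Thus $f:(\R^2,g)\to S^2$ is a local isometry. Its Schwarzian derivative
\[
S_u=\Big(\frac{f''}{f'}\Big)'-\frac12\Big(\frac{f''}{f'}\Big)^2
\]
is an entire function which depends only on $u$. Our results fall into three parts.

\subsection{The optimal diameter lower bound for solutions to \eqref{liouville}}
Gui and Li \cite[Theorem 1.1]{GL} proved that $\diam_g(\R^2)\ge\pi$ for every solution. Two families have known diameters. If $f$ is a M\"obius transformation, that is $S_u\equiv0$, then $u$ is a \emph{standard bubble} and the diameter is $\pi$. If $f=L(e^{\lambda z})$ with $L$ M\"obius, that is $S_u$ is a nonzero constant, then the diameter can be any number in $[\pi,2\pi)$, see \cite[Proposition 1.2]{GL}. Eremenko, Gui, Li and Xu \cite[Theorem 1.6]{EGLX} showed that these two families are exactly the solutions bounded from above.

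Bergweiler, Eremenko and Langley \cite[Theorem 1.3]{BEL} proved that every other solution has diameter at least $4\pi/3$, and they left open whether this constant is best possible. They also obtained the bound $2\pi$ when $f^{-1}$ has a non-isolated singularity, and constructed a solution of infinite diameter. To our knowledge, $4\pi/3$ has remained the best general bound. See \cite{GLWX} for a recent account of rigidity results for \eqref{liouville}, and \cite{Lytchak} for the questions of \cite{GL} about supersolutions.

Our first theorem gives the optimal constant and its extremal. Let $\Ai$ and $\Bi$ be the Airy functions, and put
\begin{align}\label{ustar}
u_*(z)=\ln\frac{2\sqrt3/\pi}{3|\Ai(z)|^2+|\Bi(z)|^2}.
\end{align}

\begin{theorem}\label{sharp}
Let $u$ be a solution to \eqref{liouville} that is unbounded from above, or equivalently, such that $S_u$ is not constant. Then
\[
\diam_g(\R^2)\ge\frac{5\pi}{3},
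\]
with equality if and only if $u(z)=u_*(\lambda z+z_0)+\ln|\lambda|$ for some $\lambda\in\C\setminus\{0\}$ and $z_0\in\C$. Moreover, $\diam_g(\R^2)\ge2\pi$ unless $S_u$ is a polynomial of degree $1$.
\end{theorem}

\subsection{An exact formula for the diameter}
Theorem \ref{sharp} comes from an identity. Let $X=(\R^2,g)$, let $\widehat X$ be its metric completion, and let $\Sigma=\widehat X\setminus X$. We write $|xy|$ for the distance between $x,y\in\widehat X$. For $a,b,c,d\in\Sigma$ define
\begin{align}\label{Q}
Q(a,b;c,d)=\frac12\Big(\min\big\{|ac|+|bd|,\ |ad|+|bc|\big\}-|ab|-|cd|\Big).
\end{align}
This quantity is familiar from the theory of tree metrics \cite{Buneman}.

\begin{theorem}\label{formula}
Let $u$ be a solution to \eqref{liouville} other than a standard bubble. Then $\Sigma$ has at least two points, and
\begin{align}\label{mainformula}
\diam_g(\R^2)=2\pi+\sup\big\{Q(a,b;c,d):\ a,b,c,d\in\Sigma,\ a\ne b,\ c\ne d\big\}.
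\end{align}
\end{theorem}

Nothing is assumed about the growth of $u$ or the singularities of $f^{-1}$, and both sides may be infinite. The pairs $\{a,b\}$ and $\{c,d\}$ may overlap, in which case
\begin{align}\label{overlap}
Q(a,b;a,b)=-|ab|,\qquad Q(a,b;c,b)=\tfrac12\big(|ac|-|ab|-|bc|\big)\le0.
\end{align}
Four distinct points can be split into two pairs in three ways. Let $s_1\le s_2\le s_3$ be the corresponding \emph{pair sums} $|ab|+|cd|$, $|ac|+|bd|$, $|ad|+|bc|$ in increasing order. If $\Sigma$ has at least four points, \eqref{mainformula} becomes
\begin{align}\label{fourpoint}
\diam_g(\R^2)=2\pi+\tfrac12\sup\,(s_2-s_1)\ge 2\pi,
\end{align}
where the supremum is over the four-point subsets of $\Sigma$.

Let us comment on the proof. The lower bound builds on \cite[Lemma 4.1 and Proposition 4.4]{BEL}, where one takes a curve joining two asymptotic values and picks a point on each side of it whose image is far from the image of the curve. Antipodal values were used earlier in \cite{GL}. We use two curves in place of one, and we choose a point on each of them so that four competing estimates balance exactly. For the upper bound, we estimate $2|pq|$ by the length of a closed loop through $p$ and $q$, as was done in \cite{GL} for $f=t+e^z$. The new fact behind it is that every point of $X$ forms, with two points of $\Sigma$, a triangle of perimeter at most $2\pi$. Theorem \ref{formula} is proved in sections 2 and 3.

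\subsection{Solutions of small diameter and the range of diameters}
Suppose that $S_u$ is a polynomial of degree $m$, where degree $0$ means a nonzero constant. By \cite[Theorem 1.9]{EGLX}, this is equivalent to $\limsup_{z\to\infty}u(z)/\ln|z|=m/2$. The plane is then divided into $m+2$ Stokes sectors, in which $f$ has asymptotic values $w_1,\dots,w_{m+2}$, numbered cyclically. Put $\ell_j=\rho(w_j,w_{j+1})$.

\begin{theorem}\label{classification}
Let $u$ be a solution to \eqref{liouville} other than a standard bubble.
\begin{enumerate}
\item If $S_u$ has degree $0$, then $\diam_g(\R^2)=2\pi-\ell_1$.
\item If $S_u$ has degree $1$, then $\diam_g(\R^2)=2\pi-\frac12(\ell_1+\ell_2+\ell_3)+\max_j\ell_j$.
\item If $S_u$ has degree $2$, then $\diam_g(\R^2)=2\pi+\frac12|\ell_1-\ell_2+\ell_3-\ell_4|$.
\item In all other cases $\diam_g(\R^2)\ge2\pi$. Equality holds if and only if there is a point $o\in\Sigma$ such that $|op|\le\pi$ for all $p\in\R^2$.
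\end{enumerate}
\end{theorem}

Thus the diameter is less than $2\pi$ exactly for the bubbles, the exponential family, and the solutions in (2) for which $\ell_1,\ell_2,\ell_3$ satisfy the strict triangle inequalities. For $f=t+e^z$ with $t\ge0$, part (1) gives the value $\pi+2\tan^{-1}t$ found in \cite{GL}.

\begin{theorem}\label{range}
As $u$ runs over the solutions to \eqref{liouville} for which $S_u$ is a polynomial of degree $m$, the set of values of $\diam_g(\R^2)$ is
\[
\begin{cases}
[\pi,\,2\pi) & \mbox{if $m=0$,}\\
[5\pi/3,\,2\pi] & \mbox{if $m=1$,}\\
[2\pi,\,(m+4)\pi/2) & \mbox{if $m\ge2$ is even,}\\
[2\pi,\,(m+3)\pi/2] & \mbox{if $m\ge3$ is odd.}
\end{cases}
\]
\end{theorem}

The case $m=0$ is due to \cite{GL} and \cite{EGLX}. Together with the example in \cite{BEL}, the theorem shows that the diameters of solutions unbounded from above fill exactly $[5\pi/3,\infty]$. Theorem \ref{sharp} is proved in section 4, Theorem \ref{classification} in sections 4 and 5, and Theorem \ref{range} in section 6.

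\section{Diameter lower bound for solutions to \eqref{liouville}}
In this section we prove the inequality $\ge$ in \eqref{mainformula}. Lengths and areas are measured in the metric $g$, while $B_r$ denotes the Euclidean disk $\{|z|<r\}$. The set $\Sigma$ is closed in $\widehat X$, and a curve converging to a point of $\Sigma$ tends to $\infty$ in $\C$. Since $f$ preserves lengths, it extends to $\widehat X$, and
\begin{align}\label{lip}
\rho(f(x),f(y))\le|xy|\qquad\mbox{for all }x,y\in\widehat X.
\end{align}

\begin{definition}
Let $a\ne b$ be points of $\Sigma$. A \emph{crosscut} from $a$ to $b$ is a simple, locally polygonal curve $\gamma:(0,L)\to X$ of finite length $L$, parametrized by arc length, with $\gamma(0^+)=a$ and $\gamma(L^-)=b$. We put $\gamma(0)=a$ and $\gamma(L)=b$.
\end{definition}

By the Jordan curve theorem in $\C\cup\{\infty\}$, the set $X\setminus\gamma$ has two components, each with boundary $\gamma$. We call them the \emph{sides} of $\gamma$.

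For every $\epsilon>0$ there is a crosscut from $a$ to $b$ of length less than $|ab|+\epsilon$. To see this, take sequences in $X$ converging rapidly to $a$ and to $b$. Join consecutive terms, and also the two first terms, by nearly shortest polygonal curves. This gives a path of length less than $|ab|+\epsilon$, whose trace in each bounded part of $\C$ is a finite union of segments. The trace contains a simple arc from $a$ to $b$, which is the required crosscut.

When $f(a)\ne f(b)$, the next lemma is \cite[Lemma 4.1]{BEL}. We also need it when $f(a)=f(b)$, so we give a proof by the length--area method of Ahlfors \cite{Ahlfors}.

\begin{lemma}\label{dense}
If $\Omega$ is a side of a crosscut, then $f(\Omega)$ is dense in $S^2$.
\end{lemma}

\begin{proof}
Let the crosscut $\gamma$ join $a$ to $b$ and have length $L$. Let $A(r)$ be the area of $\Omega\cap B_r$ and $l(r)$ the length of $\Omega\cap\partial B_r$. We discard the countably many $r$ for which $\partial B_r$ contains a vertex of $\gamma$ or is tangent to one of its segments.

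We first show that $l(r)\ge|ab|/2$ for large $r$. Let $\gamma_a$ and $\gamma_b$ be the initial and final parts of $\gamma$ of length $|ab|/4$. For large $r$ the rest of $\gamma$ lies in $B_r$, so $\gamma_a$ crosses $\partial B_r$ an odd number of times. Each point of $\gamma\cap\partial B_r$ is an endpoint of exactly one of the arcs forming $\Omega\cap\partial B_r$. Hence one of these arcs joins $\gamma_a$ to $\gamma_b$, and its length is at least $|ab|/2$.

Suppose that $f(\Omega)$ omits an open disk. On the complement of that disk, the area form of $S^2$ is the differential of a bounded $1$-form. Stokes' theorem then gives, for large $r$,
\[
A(r)\le C\big(L+l(r)\big)\le C_1l(r).
\]
By the Cauchy--Schwarz inequality, $l(r)^2\le2\pi rA'(r)$ almost everywhere. Therefore
\[
-\Big(\frac1A\Big)'=\frac{A'}{A^2}\ge\frac1{2\pi C_1^2\,r}
\]
for almost every large $r$. Integrating to $\infty$ gives a contradiction, since $1/A>0$.
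\end{proof}

We say that a crosscut $\gamma_2$ \emph{does not cross} a crosscut $\gamma_1$ if it is disjoint from one of the sides of $\gamma_1$. This holds, for example, when the two curves are disjoint or equal.

\begin{proposition}\label{twocuts}
Let $\gamma_1$ be a crosscut from $a$ to $b$ of length $L_1$, and $\gamma_2$ a crosscut from $c$ to $d$ of length $L_2$ which does not cross $\gamma_1$. Then $\diam_g(\R^2)\ge2\pi+\kappa$, where
\[
\kappa=\tfrac12\big(\min\{|ac|+|bd|,\ |ad|+|bc|\}-L_1-L_2\big).
\]
\end{proposition}

\begin{proof}
Let $\Omega_1$ be a side of $\gamma_1$ disjoint from $\gamma_2$. It is connected, so it lies in one side of $\gamma_2$. Let $\Omega_2$ be the other side of $\gamma_2$. Then $\Omega_1\cap\Omega_2=\emptyset$. Put
\[
s=\frac{L_1}2+\frac{|ac|+|ad|-|bc|-|bd|}4,\qquad
t=\frac{L_2}2+\frac{|ac|+|bc|-|ad|-|bd|}4.
\]
Since $|ab|\le L_1$ and $|cd|\le L_2$, the triangle inequality gives $s\in[0,L_1]$ and $t\in[0,L_2]$. These numbers are chosen so that
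\begin{align*}
|ac|-s-t=|bd|-(L_1-s)-(L_2-t)&=\tfrac12\big(|ac|+|bd|-L_1-L_2\big)\ge\kappa,\\
|ad|-s-(L_2-t)=|bc|-(L_1-s)-t&=\tfrac12\big(|ad|+|bc|-L_1-L_2\big)\ge\kappa.
\end{align*}
It follows that for all $x=\gamma_1(\sigma)$ and $y=\gamma_2(\tau)$,
\begin{align}\label{balance}
|xy|\ge\kappa+|\sigma-s|+|\tau-t|.
\end{align}
Indeed, if $\sigma\le s$ and $\tau\le t$, then $|xy|\ge|ac|-\sigma-\tau\ge\kappa+(s-\sigma)+(t-\tau)$. The other three cases use $|ad|$, $|bc|$ and $|bd|$ in the same way.

Let $\epsilon>0$. By Lemma \ref{dense} there are $p\in\Omega_1$ and $q\in\Omega_2$ with
\[
\rho\big(f(p),f(\gamma_1(s))\big)>\pi-\epsilon,\qquad
\rho\big(f(q),f(\gamma_2(t))\big)>\pi-\epsilon.
\]
A curve from $p$ to $q$ first leaves $\Omega_1$ at a point $x=\gamma_1(\sigma)$. Since $x\notin\Omega_2$, the curve meets $\gamma_2$ at that time or later, at a point $y=\gamma_2(\tau)$. By \eqref{lip},
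\[
|px|\ge\pi-\epsilon-|\sigma-s|,\qquad|yq|\ge\pi-\epsilon-|\tau-t|.
\]
Adding these to \eqref{balance}, we see that the curve has length at least $2\pi+\kappa-2\epsilon$. Hence $|pq|\ge2\pi+\kappa-2\epsilon$.
\end{proof}

It remains to arrange that nearly shortest crosscuts do not cross.

\begin{proposition}\label{lower}
If $a,b,c,d\in\Sigma$, $a\ne b$ and $c\ne d$, then $\diam_g(\R^2)\ge2\pi+Q(a,b;c,d)$.
\end{proposition}

\begin{proof}
Let $\gamma_1$ and $\gamma_2$ be crosscuts from $a$ to $b$ and from $c$ to $d$, of lengths $L_1<|ab|+\epsilon$ and $L_2<|cd|+\epsilon$. In each case below we apply Proposition \ref{twocuts} and let $\epsilon\to0$. Note that a point of $\Sigma\setminus\{a,b\}$ has positive distance from the compact set $\gamma_1([0,L_1])$.

\emph{Case 1: $\{a,b\}=\{c,d\}$.} We take $\gamma_2=\gamma_1$.

\emph{Case 2: the pairs share exactly one point,} say $d=b$. If $\gamma_1$ and $\gamma_2$ are disjoint in $X$, we are done. Otherwise let $z$ be the first point of $\gamma_2$ on $\gamma_1$. Replace the part of $\gamma_2$ after $z$ by the part of $\gamma_1$ from $z$ to $b$. The latter has length at most $|zb|+\epsilon$, so the new crosscut has length less than $|cb|+2\epsilon$. It meets only one side of $\gamma_1$, so it does not cross $\gamma_1$.

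\emph{Case 3: the four points are distinct and $Q(a,b;c,d)>0$.} If $\gamma_1$ and $\gamma_2$ had a common point, then $|ac|+|bd|\le L_1+L_2$, and so $Q(a,b;c,d)<\epsilon$. Hence they are disjoint for small $\epsilon$.

\emph{Case 4: the four points are distinct and $Q(a,b;c,d)\le0$.} It suffices to prove that $\diam_g(\R^2)\ge2\pi$. We may therefore rename the points, and choose $\gamma_1,\gamma_2$ accordingly, so that $|ab|+|cd|$ is the smallest pair sum $s_1$. We claim that the four points can be joined in pairs by two crosscuts of total length less than $s_1+2\epsilon$, one of which does not cross the other. Proposition \ref{twocuts} then applies with $\kappa\ge-\epsilon$.

If $\gamma_2$ does not cross $\gamma_1$, the claim holds. Otherwise let $z$ and $w$ be the first and last points of $\gamma_2$ on $\gamma_1$. After exchanging $a$ and $b$ if necessary, $z$ precedes or equals $w$ on $\gamma_1$. Let $\gamma_1'$ run from $a$ to $z$ along $\gamma_1$, and then to $c$ along $\gamma_2$. Let $\gamma_2'$ run from $b$ to $w$ along $\gamma_1$, and then to $d$ along $\gamma_2$. These are crosscuts of total length at most $L_1+L_2$, and they are disjoint if $z\ne w$.

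If $z=w$, then the two halves of $\gamma_2\setminus\{z\}$ lie in different sides of $\gamma_1$. Let $\Omega$ be the side containing the half that ends at $d$. The union of $\Omega$ with the open arc of $\gamma_1$ from $z$ to $b$ is connected, is disjoint from $\gamma_1'$, and contains $\gamma_2'\setminus\{z\}$. Hence $\gamma_2'$ does not cross $\gamma_1'$, and the claim follows.
\end{proof}

\section{Diameter upper bound and proof of Theorem \ref{formula}}
We use the following facts about geodesics. Fix $x\in X$, and let $E(t,\theta)$, $0\le t<T(\theta)$, be the maximal unit speed geodesic from $x$ with initial direction $\theta$. The function $T$ is lower semicontinuous. If $T(\theta)<\infty$, the geodesic converges to a point of $\Sigma$. The map $f\circ E$ gives geodesic polar coordinates on $S^2$ centered at $f(x)$, so $E$ pulls $g$ back to $dt^2+\sin^2t\,d\theta^2$.

If $T(\theta)\ge\pi$ for all $\theta$, then $E$ defines a holomorphic right inverse of $f$ on the sphere minus the antipode of $f(x)$. An injective entire function is affine, so $f$ is then a M\"obius transformation. Thus:
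\begin{align}\label{short}
\mbox{if $u$ is not a bubble, then at each $x\in X$ there is $\theta$ with $T(\theta)<\pi$.}
\end{align}
We also recall that any $w_1,w_2,w_3\in S^2$ satisfy
\begin{align}\label{perimeter}
\rho(w_1,w_2)+\rho(w_2,w_3)+\rho(w_3,w_1)\le2\pi.
\end{align}
This is the triangle inequality for $w_1$, $w_2$ and the antipode of $w_3$. The next proposition transfers \eqref{perimeter} to $\widehat X$ for suitable triangles.

\begin{proposition}\label{triangle}
Suppose that $u$ is not a bubble. For every $p\in X$ there are distinct points $a,b\in\Sigma$ such that
\begin{align}\label{pab}
|pa|+|pb|+|ab|\le2\pi.
\end{align}
\end{proposition}

\begin{proof}
By \eqref{short}, some geodesic from $p$ converges to a point $a\in\Sigma$ at a time $r<\pi$. Reverse it and continue it beyond $p$. This gives a geodesic $\sigma$ with $\sigma(0^+)=a$ and $\sigma(r)=p$.

Suppose first that $\sigma$ converges to a point $b\in\Sigma$ at a time $t\in(r,\pi]$. Then $\rho(f(a),f(b))=t>0$, so $b\ne a$. The left side of \eqref{pab} is at most $r+(t-r)+t\le2\pi$, and we are done.

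Otherwise $x=\sigma(\pi)$ is a point of $X$. We use the coordinates $E(t,\theta)$ at $x$, with $E(t,0)=\sigma(\pi-t)$. Thus $T(0)=\pi$, $p=E(\pi-r,0)$, and $E(t,0)\to a$ as $t\to\pi$. By \eqref{short} we may define
\[
\alpha=\inf\{|\theta|:\ \theta\in[-\pi,\pi],\ T(\theta)<\pi\}\in[0,\pi].
\]
After reversing the sign of $\theta$ if necessary, there are $\theta_k\to\alpha$ with $T(\theta_k)<\pi$. Note that a geodesic from $x$ with $T(\theta)<\pi$ cannot end at $a$, because $\rho(f(x),f(a))=\pi$.

\emph{Case 1: $T(\alpha)<\pi$.} Then $\alpha>0$, and the geodesic with direction $\alpha$ ends at a point $b\in\Sigma\setminus\{a\}$. Regard $(t,\theta)$ as polar coordinates on $S^2$. The map $E$ is a local isometry on the open lune $\{0<t<\pi,\ 0<\theta<\alpha\}$. Since $\alpha\le\pi$, this lune is geodesically convex, so $E$ is $1$-Lipschitz on it with respect to $\rho$. Hence $E$ extends to a $1$-Lipschitz map from the closed lune into $\widehat X$. By continuity, the extension sends $(\pi-r,0)$, $(\pi,0)$ and $(T(\alpha),\alpha)$ to $p$, $a$ and $b$. Now \eqref{pab} follows from \eqref{perimeter}.

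\emph{Case 2: $T(\alpha)\ge\pi$.} Then $E$ is defined on $[0,\pi)\times[0,\alpha]$, and $T(\theta_k)\to\pi$ by semicontinuity. Let $b_k\in\Sigma\setminus\{a\}$ be the end of the geodesic with direction $\theta_k$. Fix a small $\epsilon>0$ and let $y=E(\pi-\epsilon,\alpha)$. Moving along $t=\pi-\epsilon$ and then along $\theta=0$, we get $|ya|\le\alpha\sin\epsilon+\epsilon$. On the other hand, the points $E(\pi-\epsilon,\theta_k)$ converge to $y$ and lie within distance $\epsilon$ of $b_k$. Hence $\limsup_k|ab_k|\le(\pi+2)\epsilon$, and so $b_k\to a$. Therefore
\[
|pa|+|pb_k|+|ab_k|\to2|pa|\le2r<2\pi,
\]
and \eqref{pab} holds with $b=b_k$ for large $k$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{formula}]
Proposition \ref{triangle} shows that $\Sigma$ has at least two points, and Proposition \ref{lower} gives the inequality $\ge$ in \eqref{mainformula}. Given $p,q\in X$, choose $a\ne b$ for $p$ and $c\ne d$ for $q$ as in Proposition \ref{triangle}. Then
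\begin{align*}
2|pq|&\le\big(|pa|+|ac|+|cq|\big)+\big(|pb|+|bd|+|dq|\big)\\
&\le4\pi+|ac|+|bd|-|ab|-|cd|.
\end{align*}
The same holds with $c$ and $d$ exchanged. Hence $|pq|\le2\pi+Q(a,b;c,d)$.
\end{proof}

\section{Polynomial Schwarzian derivatives and proof of Theorem \ref{sharp}}
In view of \eqref{fourpoint}, we need to understand the solutions for which $\Sigma$ is finite. We first recall a classical theorem.

Let $Y$ be an open simply connected surface, and let $F:Y\to S^2$ be a local homeomorphism which is a covering over the complement of a finite set $W$. Fix small disjoint disks $D_w$ centered at the points $w\in W$. A component of $F^{-1}(D_w)$ on which $F$ is a universal covering of $D_w\setminus\{w\}$ is called a \emph{logarithmic tract}.

\begin{theorem}[Nevanlinna \cite{Nevanlinna}, see also {\cite[Section 2]{EM}}]\label{nev}
Let $2\le n<\infty$. If $F$ has exactly $n$ logarithmic tracts, then $Y$, with the conformal structure pulled back by $F$, is equivalent to $\C$, and the Schwarzian derivative of $F$ is a polynomial of degree $n-2$. Conversely, a meromorphic function in $\C$ whose Schwarzian derivative is a polynomial of degree $n-2$ is a covering over the complement of a finite set, and has exactly $n$ logarithmic tracts.
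\end{theorem}

\begin{lemma}\label{finite}
Suppose that $u$ is not a bubble, and let $2\le n<\infty$. Then $\Sigma$ has exactly $n$ points if and only if $S_u$ is a polynomial of degree $n-2$. In this case each logarithmic tract of $f$ over $w$ determines one point of $\Sigma$, namely the limit of $x$ in the tract as $f(x)\to w$, and this correspondence is a bijection.
\end{lemma}

\begin{proof}
If $\Sigma$ is finite, then every geodesic arc in $S^2\setminus f(\Sigma)$ can be lifted from any preimage of its initial point, since a lift that stops must converge to a point of $\Sigma$. Hence $f$ is a covering over $S^2\setminus f(\Sigma)$. By Theorem \ref{nev}, it now suffices to establish the bijection whenever $f$ is a covering over the complement of a finite set $W$.

A locally univalent rational function in $\C$ is a M\"obius transformation, so $f$ is transcendental. Hence no component of $f^{-1}(D_w)$ is a punctured neighborhood of $\infty$. By the classification of coverings of a punctured disk, each component is either mapped homeomorphically onto $D_w$ or is a logarithmic tract.

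A tract is isometric to $\{0<t<t_0,\ \theta\in\R\}$ with the metric $dt^2+\sin^2t\,d\theta^2$, where $t_0$ is the radius of $D_w$. Two of its points with coordinates $t$ and $t'$ are at distance at most $t+t'$. So the tract determines a single point of $\Sigma$ as $t\to0$. Different tracts determine different points, since a curve leaving a tract must reach $t=t_0$.

Finally, let a curve in $X$ converge to $a\in\Sigma$. Its tail cannot lie in a component mapped homeomorphically onto a disk about $f(a)$, for then it would converge in $X$. Hence $f(a)\in W$ and the tail lies in a tract, which determines $a$.
\end{proof}

The next lemma expresses, in metric terms, the classical fact that consecutive singularities are joined by a logarithmic end. If $S_u$ is a polynomial of degree $n-2$, an affine change of $z$ allows us to assume that $S_u=-2P$ with $P$ monic. The rays $\arg z=2\pi j/n$ then bisect the Stokes sectors.

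\begin{lemma}\label{adjacent}
With this normalization, the ray $\arg z=2\pi j/n$ has finite length and converges to a point $a_j\in\Sigma$, with $f(a_j)=w_j$. We have $\Sigma=\{a_1,\dots,a_n\}$, and, with indices modulo $n$,
\[
|a_ja_{j+1}|=\rho(w_j,w_{j+1})=\ell_j\in(0,\pi].
\]
\end{lemma}

\begin{proof}
Write $f=f_1/f_2$, where $f_1,f_2$ are independent solutions of $y''=Py$. Put $\eta_j=(e^{-2\pi ij/n}z)^{n/2}$. By \cite[Theorem 6.1]{Sibuya}, for each $j$ there is a solution $y_j$ with
\[
\log y_j=-\big(\tfrac2n+o(1)\big)\eta_j\qquad\mbox{as }z\to\infty,
\]
uniformly in closed subsectors of $|\arg z-2\pi j/n|<3\pi/n$. For $n=2$ these solutions are $e^{\pm z}$.

Where the sectors for $j$ and $j+1$ overlap, we have $\eta_{j+1}=-\eta_j$. The Wronskian of $f_1,f_2$ is constant, and $y_{j+1}$ is a linear combination of them. Hence, for large $z$ with $|\arg z-2\pi j/n|\le\pi/(2n)$,
\[
e^u=\frac{2|f_1'f_2-f_1f_2'|}{|f_1|^2+|f_2|^2}\le\frac C{|y_{j+1}|^2}\le Ce^{-c|z|^{n/2}}.
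\]
So the ray has finite length, and $z$ converges to a single point $a_j\in\Sigma$ as it tends to $\infty$ in this sector.

Next, $\zeta=\log(y_{j+1}/y_j)$ satisfies $\zeta=(4/n+o(1))\eta_j$ in closed subsectors of $-\pi/2<\arg\eta_j<3\pi/2$. In particular $y_j$ and $y_{j+1}$ are independent, so $f=L_j(e^\zeta)$ for a M\"obius transformation $L_j$. By Rouch\'e's theorem, on some half-plane $\operatorname{Im}\zeta>T$ there is a holomorphic inverse $\eta_j=(n/4+o(1))\zeta$. Thus each horizontal line in this half-plane corresponds to a curve in $X$ joining $a_j$ to $a_{j+1}$. The function $f$ maps it homeomorphically onto a circular arc from $w_j=L_j(\infty)$ to $w_{j+1}=L_j(0)$, and every such arc occurs. One of these arcs is a shortest geodesic. With \eqref{lip}, this gives $|a_ja_{j+1}|=\rho(w_j,w_{j+1})>0$.

By Lemma \ref{finite}, it remains to show that the $a_j$ are distinct. Choose $c_j\in\R$ so that the circle $L_j(\{|w|=e^{c_j}\})$ misses the finite set $f(\Sigma)$. The half-line $\operatorname{Re}\zeta=c_j$, $\operatorname{Im}\zeta\ge T+1$ corresponds to a curve $\beta_j$ tending to $\infty$ in the direction $(2j+1)\pi/n$. By \eqref{lip}, $\beta_j$ has positive distance from $\Sigma$. The union of the $\beta_j$ with a large closed disk therefore has positive distance from $\Sigma$, and it separates the tails of the $n$ rays from each other. Hence the $a_j$ are distinct.
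\end{proof}

\begin{proof}[Proof of Theorem \ref{classification} (1) and (2)]
In case (1), $\Sigma=\{a_1,a_2\}$, and the result follows from \eqref{mainformula}, \eqref{overlap} and Lemma \ref{adjacent}. In case (2), $\Sigma$ consists of three points with mutual distances $\ell_1,\ell_2,\ell_3$. Renumber them so that $\ell_1\le\ell_2\le\ell_3$. By \eqref{overlap}, the supremum in \eqref{mainformula} is the larger of $-\ell_1$ and $\frac12(\ell_3-\ell_1-\ell_2)$, which is the latter. Thus
\begin{align}\label{airy}
\diam_g(\R^2)=2\pi-\tfrac12(\ell_1+\ell_2-\ell_3).
\end{align}
This is the formula in (2).
\end{proof}

\begin{proof}[Proof of Theorem \ref{sharp}]
If $S_u$ is neither constant nor a polynomial of degree $1$, then $\Sigma$ has at least four points by Lemma \ref{finite}. So $\diam_g(\R^2)\ge2\pi$ by \eqref{fourpoint}.

Let $S_u$ have degree $1$, with $\ell_1\le\ell_2\le\ell_3$. By \eqref{perimeter},
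\[
\ell_1+\ell_2-\ell_3\le\frac{\ell_1+\ell_2+\ell_3}3\le\frac{2\pi}3.
\]
So \eqref{airy} gives $\diam_g(\R^2)\ge5\pi/3$. Equality holds exactly when $\ell_1=\ell_2=\ell_3=2\pi/3$, that is, when the asymptotic values are equally spaced on a great circle.

Consider $f_*=\sqrt3\,\Ai/\Bi$, whose Schwarzian derivative is $-2z$. The Wronskian of $\Ai$ and $\Bi$ is $1/\pi$, so $f_*$ is a developing function of \eqref{ustar}. The solutions of $y''=zy$ that decay on the rays $\arg z=0$ and $\arg z=\pm2\pi/3$ are
\[
\Ai(z)\qquad\mbox{and}\qquad\Ai(e^{\mp2\pi i/3}z)=\tfrac12e^{\mp\pi i/3}\big(\Ai(z)\pm i\Bi(z)\big),
\]
see \cite[\S9.2]{DLMF}. Hence the asymptotic values of $f_*$ are $0$ and $\mp i\sqrt3$. They lie on a great circle, and $\rho(0,\pm i\sqrt3)=2\tan^{-1}\sqrt3=2\pi/3$. So $u_*$ has diameter $5\pi/3$, and so do the isometric solutions $u_*(\lambda z+z_0)+\ln|\lambda|$.

Conversely, suppose that equality holds for $u$. After an affine change of $z$ we have $S_u=-2z$, so $f=L\circ f_*$ with $L$ M\"obius. Then $L$ maps one equally spaced triple on a great circle to another. It agrees with a rotation of $S^2$ at these three points, so it is that rotation. Hence $u=u_*$.
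\end{proof}

\section{Solutions of diameter $2\pi$}
In this section we finish the proof of Theorem \ref{classification}. The additional ingredient is that the plane imposes a cyclic order on finite subsets of $\Sigma$.

We say that distinct points $a_1,\dots,a_k\in\Sigma$ are \emph{in cyclic order} if, for some $R$, they are the ends of pairwise disjoint, simple, locally polygonal curves of finite length which start on $\partial B_R$ in counterclockwise order and otherwise lie outside $\overline{B_R}$. Any finite subset of $\Sigma$ can be numbered in this way. Indeed, take simple curves converging to its points inside small disjoint balls of $\widehat X$, and keep the parts after their last visit to a large disk. The points in Lemma \ref{adjacent} are in cyclic order.

\begin{lemma}\label{crossing}
Let $a_1,a_2,a_3,a_4\in\Sigma$ be in cyclic order. For every $\epsilon>0$ there is $z\in X$ with
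\begin{align}\label{crosspoint}
|za_1|+|za_3|\le|a_1a_3|+\epsilon,\qquad|za_2|+|za_4|\le|a_2a_4|+\epsilon.
\end{align}
Consequently $|a_1a_3|+|a_2a_4|$ is the largest of the three pair sums.
\end{lemma}

\begin{proof}
Let $\gamma_1,\dots,\gamma_4$ be the curves in the definition. Joining short tails of $\gamma_1$ and $\gamma_3$ by a nearly shortest curve, we get a curve $\beta$ from $a_1$ to $a_3$ of length at most $|a_1a_3|+\epsilon$. Define $\beta'$ from $a_2$ to $a_4$ in the same way. By compactly supported homotopies, $\beta$ and $\beta'$ can be deformed into the curves obtained by joining $\gamma_1$ to $\gamma_3$, and $\gamma_2$ to $\gamma_4$, by chords of $B_R$. These two curves cross exactly once. The intersection number modulo $2$ is invariant under such homotopies, so $\beta$ and $\beta'$ have a common point $z$. This proves \eqref{crosspoint}. By the triangle inequality, every pair sum is at most $\sum_i|za_i|$, and the last assertion follows on letting $\epsilon\to0$.
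\end{proof}

By Lemma \ref{crossing}, four points in cyclic order satisfy
\begin{align}\label{cyclicgap}
s_2-s_1=\big|\,|a_1a_2|+|a_3a_4|-|a_2a_3|-|a_4a_1|\,\big|.
\end{align}

\begin{proof}[Proof of Theorem \ref{classification} (3) and (4)]
Part (3) follows from \eqref{fourpoint}, \eqref{cyclicgap} and Lemma \ref{adjacent}.

In case (4), $\Sigma$ has at least five points, and the diameter is at least $2\pi$ by \eqref{fourpoint}. If a point $o$ as in the statement exists, the diameter is at most $2\pi$ by the triangle inequality. Assume from now on that the diameter is $2\pi$, so that \eqref{cyclicgap} vanishes for all quadruples.

\emph{Step 1. There is $r:\Sigma\to[0,\infty)$ with $|ab|=r(a)+r(b)$ whenever $a\ne b$.}
Take five points $a_1,\dots,a_5$ in cyclic order. With indices modulo $5$, put $e_i=|a_ia_{i+1}|$ and $D_i=|a_ia_{i+2}|$. For the quadruple $a_i,\dots,a_{i+3}$, \eqref{cyclicgap} and Lemma \ref{crossing} give
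\[
e_{i+1}+D_{i+3}=e_i+e_{i+2}\le D_i+D_{i+1}.
\]
Summing the five equalities gives $\sum D_i=\sum e_i$, so the five inequalities are equalities too. Every four-point subset of $\Sigma$ lies in a five-point subset. Hence the three pair sums of any four distinct points are equal. It follows that
\[
r(a)=\tfrac12\big(|ab|+|ac|-|bc|\big)\ge0
\]
does not depend on the choice of distinct $b,c\in\Sigma\setminus\{a\}$. This function has the required property.

\emph{Step 2. We have $\inf_\Sigma r=0$.}
Fix $a_1,\dots,a_4$ in cyclic order and $h\in(0,1)$. Let $z$ satisfy \eqref{crosspoint}, and put $x_i=|za_i|-r(a_i)$. Then $x_i+x_j\ge0$ for $i\ne j$, while $x_1+x_3\le\epsilon$ and $x_2+x_4\le\epsilon$. So $0\le x_i+x_j\le2\epsilon$ for all $i\ne j$, and hence
\begin{align}\label{nearcenter}
|za_i|\le r(a_i)+2\epsilon,\qquad i=1,\dots,4.
\end{align}
Suppose that $\dist(z,\Sigma)>h$. Then the exponential map at $z$ embeds a closed spherical cap of radius $h$ into $X$. By \eqref{nearcenter}, for $i=1,2,3$ the boundary of the cap contains a point $y_i$ with $|y_ia_i|\le r(a_i)+3\epsilon-h$. Two of these three points, say $y_i$ and $y_j$, subtend an angle at most $2\pi/3$ at $z$. So $|y_iy_j|\le h'$, where $h'<2h$ depends only on $h$. Then
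\[
r(a_i)+r(a_j)=|a_ia_j|\le r(a_i)+r(a_j)+6\epsilon-(2h-h'),
\]
which is impossible for small $\epsilon$.

Hence, for small $\epsilon$, there is $b\in\Sigma$ with $|zb|\le2h$. Choosing $a_i\ne b$, we get $r(b)=|ba_i|-r(a_i)\le2h+2\epsilon$. Since $h$ is arbitrary, $\inf r=0$.

\emph{Step 3.} Take $o_k\in\Sigma$ with $r(o_k)\to0$. By Step 1 this is a Cauchy sequence, and its limit $o\in\Sigma$ satisfies $|oa|\le r(a)$ for all $a\in\Sigma$. Given $p\in X$, choose $a\ne b$ as in Proposition \ref{triangle}. Then
\[
2|op|\le|pa|+r(a)+|pb|+r(b)=|pa|+|pb|+|ab|\le2\pi.
\]
This completes the proof.
\end{proof}

The equality case in (4) also occurs for transcendental $S_u$.

\begin{example}\label{doubleexp}
Let $f=e^{e^z}$. In \cite[Example 3.2]{GL} it is shown that $\diam_g(\R^2)\ge2\pi$. In fact the diameter equals $2\pi$. With $\zeta=e^z$, the surface $X$ is the universal cover of $\C\setminus\{0\}$ with the length element $\sech(\operatorname{Re}\zeta)|d\zeta|$. The lifts of all radial segments ending at $\zeta=0$ converge to one point $o\in\Sigma$, because arcs of bounded angle on $|\zeta|=\epsilon$ have length $O(\epsilon)$. Starting from a point with $\operatorname{Re}\zeta\ge0$, move horizontally to $\operatorname{Re}\zeta=R$, then vertically to the real axis, and then along that axis to $0$. The length is at most $\pi+o(1)$ as $R\to\infty$. The case $\operatorname{Re}\zeta\le0$ is symmetric. So every point is within distance $\pi$ of $o$.
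\end{example}

\section{Examples and proof of Theorem \ref{range}}
We construct solutions with a prescribed metric on $\Sigma$ by gluing hemispheres. This is the classical way of building surfaces with finitely many logarithmic tracts \cite{Nevanlinna}. What we need in addition is to compute the distances. We identify the equator of $S^2$ with $\R/2\pi\mathbb Z$, and call the two closed half-spheres that it bounds \emph{hemispheres}.

\begin{lemma}\label{construction}
Triangulate a convex $n$-gon by diagonals, where $n\ge3$. Label each vertex $v$ by a point $h(v)$ of the equator, so that the three labels of each triangle are distinct. Give each side or diagonal $vv'$ the length $\rho(h(v),h(v'))$. Then there is a solution $u$ to \eqref{liouville} such that $S_u$ has degree $n-2$ and $\Sigma$ is isometric to the set of vertices with the resulting graph metric.
\end{lemma}

\begin{proof}
To each triangle assign the hemisphere on whose positively oriented boundary its three labels appear in the counterclockwise order of its vertices. Remove these three points from the hemisphere. The sides of the triangle correspond to the three remaining boundary arcs. A \emph{digon} for an edge $vv'$ is a hemisphere with the points $h(v)$ and $h(v')$ removed. Its boundary consists of two complementary arcs $I$ and $I'$.

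Suppose that the edge $vv'$ of a triangle corresponds to the arc $I$ of its hemisphere $H$, and let $H'$ be the opposite hemisphere. Glue a digon $H'$ along $I$, then a digon $H$ to the free arc $I'$, and so on. If $vv'$ is a side of the polygon, continue indefinitely. If $vv'$ is a diagonal, the triangle on its other side runs through this edge in the opposite direction. So it is either a copy of $H$ with the arc $I'$, or a copy of $H'$ with the arc $I$. We stop after one digon in the first case and after two in the second, and glue that triangle to the free arc.

The pieces are glued in the pattern of a tree, so they form an open simply connected surface $Y$. Opposite hemispheres meet along each glued arc. Hence the natural map $F:Y\to S^2$ is a local homeomorphism, and it is a covering over the complement of the labels. The pieces incident to a vertex $v$ form a chain infinite in both directions, which gives a logarithmic tract over $h(v)$. There are no other tracts. By Theorem \ref{nev}, $Y$ is conformally the plane, and $F$ is the developing function of a solution with $\deg S_u=n-2$. By Lemma \ref{finite}, $\Sigma$ is identified with the set of vertices.

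Let $\Gamma\subset\widehat X$ be the graph formed by the vertices and the glued arcs, with its length metric $d_\Gamma$. Every glued arc comes from an edge of the triangulation, and for each edge both $I$ and $I'$ occur. So on the vertices, $d_\Gamma$ is the graph metric in the statement. Clearly $|vv'|\le d_\Gamma(v,v')$.

For the reverse inequality, fix $v$ and let $\psi=d_\Gamma(v,\cdot)$. The boundary of each piece is a copy of the whole equator, on which arc length distance equals $\rho$. So $\psi$ is $1$-Lipschitz on that boundary with respect to $\rho$, and it has a $1$-Lipschitz extension to the closed hemisphere. These extensions form a function on $X$ which is locally $1$-Lipschitz, hence $1$-Lipschitz. Its limit at each vertex $v'$ is $d_\Gamma(v,v')$. Therefore $|vv'|\ge d_\Gamma(v,v')$.
\end{proof}

\begin{example}\label{fan}
Let $n\ge4$. Draw all diagonals from one vertex $o$, put $h(o)=0$, and label the other vertices alternately by $\pi/2$ and $-\pi/2$. Then $o$ has distance $\pi/2$ from every other vertex, and any two other vertices are at distance $\pi$. The three pair sums of every quadruple are equal, so $\diam_g(\R^2)=2\pi$ by \eqref{fourpoint}.
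\end{example}

\begin{example}\label{zigzag}
Let $n\ge4$. Take the zigzag triangulation, with the vertices named so that the triangles are $v_iv_{i+1}v_{i+2}$, $1\le i\le n-2$. Choose real numbers $h_1<\dots<h_n$ with $h_{i+2}-h_i\le\pi$, and label $v_i$ by $h_i$ modulo $2\pi$. Each edge $v_iv_j$ has length $|h_i-h_j|$, so $\Sigma$ is isometric to $\{h_1,\dots,h_n\}\subset\R$. For $i<j<k<l$ we have $s_2-s_1=2(h_k-h_j)$. Hence, by \eqref{fourpoint},
\[
\diam_g(\R^2)=2\pi+h_{n-1}-h_2.
\]
Let $h_{i+1}-h_i$ equal $\alpha$ for even $i$ and $\beta$ for odd $i$, where $\alpha,\beta>0$ and $\alpha+\beta\le\pi$. If $n$ is odd, then $h_{n-1}-h_2=(n-3)(\alpha+\beta)/2$ takes every value in $(0,(n-3)\pi/2]$. If $n$ is even, then $h_{n-1}-h_2=(n-2)\alpha/2+(n-4)\beta/2$ takes every value in $(0,(n-2)\pi/2)$.
\end{example}

\begin{proof}[Proof of Theorem \ref{range}]
Composing $f$ with a M\"obius transformation does not change its Schwarzian derivative. So for $m=0$ or $m=1$, the asymptotic values can be any $m+2$ distinct points of $S^2$. The case $m=0$ now follows from Theorem \ref{classification} (1). For $m=1$, the diameter lies in $[5\pi/3,2\pi]$ by Theorem \ref{sharp} and \eqref{airy}. Equilateral triples of side $\ell\in(0,2\pi/3]$ give the values $2\pi-\ell/2$, and three points on a short geodesic arc give $2\pi$.

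Let $m\ge2$ and $n=m+2$. All the stated values occur in Examples \ref{fan} and \ref{zigzag}, and the lower bound $2\pi$ is \eqref{fourpoint}. It remains to prove the upper bounds.

By Lemma \ref{adjacent}, the points of $\Sigma$ form a cycle with $n$ edges, each of length at most $\pi$. Let $a,b,c,d$ be distinct points of $\Sigma$. After exchanging $c$ and $d$ if necessary, the cycle contains two vertex-disjoint paths, one from $a$ to $c$ and one from $b$ to $d$. If they have $k_1$ and $k_2$ edges, then $k_1+k_2\le n-2=m$. Hence
\[
Q(a,b;c,d)\le\tfrac12\big(|ac|+|bd|-|ab|-|cd|\big)<\frac{m\pi}2.
\]
By the triangle inequality, the middle expression is also at most
\[
\min\{|ac|,|bd|\}\le\pi\min\{k_1,k_2\}\le\pi\lfloor m/2\rfloor.
\]
There are finitely many quadruples, and $Q\le0$ for overlapping pairs. By \eqref{mainformula}, the diameter is less than $(m+4)\pi/2$, and for odd $m$ it is at most $(m+3)\pi/2$.
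\end{proof}

\section{Some unsolved problems and remarks}
The lower bound in Theorem \ref{formula} depends on $u$ being defined in the whole plane. This enters through the divergence of $\int^\infty dr/r$ in Lemma \ref{dense}. A small spherical cap shows that there is no such bound for solutions in a disk.

Part (4) of Theorem \ref{classification} characterizes the diameter $2\pi$ geometrically, but it does not list the developing functions. Examples \ref{doubleexp} and \ref{fan} show that there are many.

\begin{question}
Can the solutions in the equality case of Theorem \ref{classification} (4) be described directly in terms of $f$ or $S_u$?
\end{question}

Theorem \ref{formula} reduces the diameter to the metric space $\Sigma$. Lemmas \ref{adjacent} and \ref{crossing} restrict this space, and Lemma \ref{construction} supplies a large class of examples.

\begin{question}
Which complete metric spaces occur as $\Sigma$ for a solution to \eqref{liouville}?
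\end{question}

\end{document}
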